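\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\newcommand{\Pref}{\mathsf{Pref}}
\newcommand{\Ret}{\mathsf{Ret}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ooo}{\omega^{\omega^\omega}}
\newcommand{\ph}{\varphi}
\title{Parallel Multiple Context-Free Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bloom and \'Esik showed that the lexicographic ordering of a deterministic
context-free language, if scattered, has Hausdorff rank less than
$\omega^\omega$. Their bound was later extended to all context-free languages.
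We prove it for all parallel multiple context-free languages, whose grammars
derive tuples of words and may copy them without restriction. This class
contains the multiple context-free and the EDT0L languages. More generally,
the lexicographic ordering of any such language, scattered or not, has FC-rank
less than $\omega^\omega$. The bound is optimal, and the ordinals that occur
are exactly those less than $\ooo$.
\end{abstract}

\section{Introduction}

Each family of grammars determines a family of countable linear orderings, the
lexicographic orderings of the languages it generates. For example,
$B\to 1B\mid 0$ generates a language of order type $\omega$, and adding
$C\to 1CB\mid 0$ gives one of order type $\omega^\omega$.

In a \textbf{parallel multiple context-free grammar} \cite{Seki}, a
nonterminal derives tuples of words, and a production may use a component of
a tuple several times. Thus
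\[
 B(0,1),\qquad B(xy,yx)\leftarrow B(x,y),\qquad C(x2)\leftarrow B(x,y)
\]
generate from $C$ a language of order type $\omega^*$ whose words converge to
the Thue--Morse word. Without copying, one obtains the multiple context-free
languages, which include the context-free and tree-adjoining languages. With
copying, one also obtains all EDT0L languages, by keeping the images of the
letters in a tuple.

Bloom and \'Esik \cite{BE} proved that a scattered algebraic linear ordering,
that is, a scattered ordering of a deterministic context-free language, has
Hausdorff rank less than $\omega^\omega$. \'Esik and Iv\'an \cite{EI} removed
determinism. Carayol and \'Esik \cite{CE} deduced the same bound for the
FC-rank of an arbitrary context-free language. Braud and Carayol \cite{BC}
obtained towers of $\omega$'s for the deterministic languages of the pushdown
hierarchy, and Huschenbett \cite{Hus} obtained the bound $\omega^\omega$ for
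tree-automatic orderings. We know of no published bound for multiple
context-free or EDT0L languages.

In this paper we prove that \emph{every parallel multiple context-free
language has FC-rank less than $\omega^\omega$} (Theorem~\ref{main}). This
contains the bounds of \cite{BE,EI,CE}.

The proofs for context-free languages rest on the fact that recursion in a
scattered grammar proceeds along a periodic word. The example above shows that
this fails under copying. There is a second difficulty. The choice between
\[
 B(x,y,zxy)\leftarrow B(x,y,z)\quad\text{and}\quad
 B(x,y,zyx)\leftarrow B(x,y,z)
\]
is visible only when $x$ and $y$ do not commute. Other productions may modify
$x$ and $y$, so that they start to commute only after many steps. A grammar
might conceivably use such a delay as a counter, and so remain scattered while
reaching a large rank. Most of the paper is devoted to limiting this
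phenomenon.

Several of our tools are known. The use of matrices and Hilbert's basis
theorem for word equations is due to Albert and Lawrence \cite{AL} and Guba
\cite{Guba}. For the linear encoding of words by polynomials see
\cite{Saarela}. Our comparison of two factorizations follows the idea of
bounded balance of Culik and Fris \cite{CF}, and the use of return words is in
the spirit of Durand \cite{Durand}. We also use Simon's factorization forests
\cite{Simon} and a theorem of Klouda and Starosta \cite{KS}.

Section~\ref{sec-ord} collects facts on ranks, and Section~\ref{sec-gram}
introduces the grammars. In Section~\ref{sec-it} we show that, for a recurrent
family of substitutions, scatteredness forces all choices to be invisible. In
Section~\ref{sec-rank} we use this to bound the rank of an iteration. The
proof is completed in Section~\ref{sec-proof}, and Section~\ref{sec-concl}
lists open problems.

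\section{Linear Orderings}\label{sec-ord}

Alphabets of languages are finite and linearly ordered, and languages are
ordered lexicographically. We write $\Pref(L)$ for the set of prefixes of
words of $L$, and $u^{-1}L=\{v:uv\in L\}$ for a \textbf{quotient} of $L$. Two
words are \textbf{comparable} if one is a prefix of the other.

We use the variant of the Hausdorff rank adopted in \cite{EI}. Finite
orderings have rank $0$. An ordering has rank at most $\alpha>0$ if it is a
finite sum of $\mathbb Z$-sums of orderings of rank less than $\alpha$. This
rank differs from that of \cite{BE}, and from the FC-rank of a scattered
ordering, by at most $1$. \emph{The notation $r(L)\le\alpha$ means that $L$ is
scattered and has rank at most $\alpha$.}

\begin{lem}[{\cite[Proposition 4, Corollary 6, Theorem 8]{EI}}]\label{basic}
If $r(L)\le\alpha$, then the same holds for $\Pref(L)$ and for all subsets and
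quotients of $L$. The condition $r(L)\le\alpha$ is preserved by finite unions.
If $r(K)\le\alpha$ and $r(L_w)\le\beta$ for all $w\in K$, then
$r(\bigcup_{w\in K}wL_w)\le\beta+\alpha$.
\end{lem}

\begin{cor}\label{phases}
\textup{(a)} Let $Q$ be a set of $k$-tuples of words. Suppose that, whenever
the first $j-1$ entries are fixed, the possible $j$th entries form a language
of rank at most $\alpha$. Then
$r(\{u_1\cdots u_k:(u_1,\ldots,u_k)\in Q\})\le\alpha k$.

\textup{(b)} If $P$ is prefix closed, $r(P)\le\alpha$, and
$r(v^{-1}L)\le\beta$ for all $v\notin P$, then $r(L)\le\beta+\alpha$.
\end{cor}

\begin{proof}
Part (a) follows by induction on $k$. For (b), cut each word of $L\setminus P$
after its shortest prefix outside $P$. These prefixes lie in
$\{\epsilon\}\cup PA$, where $A$ is the alphabet.
\end{proof}

A language $L$ is not scattered if $\Pref(L)$ has a nonempty subset in which
every word has two incomparable extensions. In particular, if $L$ is scattered
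and $z\{u,v\}^*\subseteq\Pref(L)$, then $uv=vu$. The prefixes of one infinite
word, and the factors of one periodic word, form languages of rank at most
$1$.

We also use the following facts \cite{Lot}. Commuting words are powers of one
word. A word with periods $p,q$ and length at least $p+q$ has period
$\gcd(p,q)$. If $w$ is primitive, then it has an unbordered conjugate, and a
factor of $w^\omega$ of length at least $|w|$ determines its position modulo
$|w|$.

\begin{deff}
A language is \textbf{$\alpha$-bounded} if each of its scattered quotients has
rank at most $\alpha$. It is \textbf{tame} if it is $\alpha$-bounded for some
$\alpha<\omega^\omega$.
\end{deff}

Finite unions of $\alpha$-bounded languages are $\alpha$-bounded.

\begin{lem}\label{fc}
A tame language has FC-rank less than $\omega^\omega$.
\end{lem}

\begin{proof}
Let $L$ be $\alpha$-bounded. A closed interval of $L$ is a finite union of
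points and sets $u(u^{-1}L)$. So each scattered closed interval has FC-rank at
most $\alpha+1$. Two points are identified by some iterate of the finite
condensation exactly when the interval between them is scattered \cite{Ros}.
Hence the iteration stops by stage $\alpha+1$.
\end{proof}

\section{Grammars and Contexts}\label{sec-gram}

A \textbf{parallel multiple context-free grammar} over $A$ has finitely many
nonterminals, each with a dimension, and finitely many productions
$B\leftarrow c(B_1,\ldots,B_k)$, $k\ge0$. Here $c$ is a tuple, of the
dimension of $B$, of words over $A$ and variables $x_{ij}$. The variable
$x_{ij}$ stands for the $j$th component of a tuple derived from $B_i$. We write
$(\ph_1,\ldots,\ph_k)c$ for the result of substituting the tuples $\ph_i$ into
$c$. The sets $R_B$ of derived tuples are the least sets closed under the
productions. The language generated is $R_B$, for a start symbol $B$ of
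dimension $1$.

We call $c$ a \textbf{context} if its components are nonempty, every variable
occurs, and for each $i$ the first occurrences of $x_{i1},x_{i2},\ldots$ appear
in this order when $c$ is read from left to right. Contexts are closed under
substitution. A context is \textbf{unary} if $k=1$, and its variables are then
written $x_1,x_2,\ldots$. Unary contexts are composed so that
$\ph(cd)=(\ph c)d$.

The \textbf{profile} of a word is obtained by keeping only the first two and
the last two occurrences of each symbol. Profiles of tuples and of
endomorphisms are taken componentwise. There are finitely many profiles over a
given alphabet and of a given dimension, and the profile of the result of a
substitution depends only on the profiles of the ingredients.

\begin{lem}\label{normal}
Apart from the empty word, a parallel multiple context-free language is a
finite union of sets $R_B$ in a grammar with the following properties. Every
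production is given by a context, every $R_B$ is nonempty, and all tuples in
one $R_B$ have the same profile.
\end{lem}

\begin{proof}
Record in each nonterminal the profile of the derived tuple, and the list of
those nonempty components that are used in the final word, in order of first
use. In a production, the profiles of the children determine that of the
parent, and together with the list of the parent they determine the lists of
the children. Keep only the listed components. Remove unproductive
nonterminals, and then delete the children whose list is empty.
\end{proof}

\emph{From now on all tuples consist of nonempty words.} For such a tuple put
$\tup{\ph}=\ph_1\#\cdots\ph_m\#$, where $\#$ is a new letter. A set $R$ of
tuples is $\alpha$-bounded if the language $\tup R$ is. A set $\cC$ of contexts
with the same variables is $\alpha$-bounded if $(\ph_1,\ldots,\ph_k)\cC$ is
$\alpha$-bounded for all tuples $\ph_i$. Tameness is defined accordingly.

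\begin{lem}\label{hered}
Fix a context and all of its arguments but one. Let that argument range over a
set $R$ of tuples. If the resulting set of tuples is scattered, then so is
$\tup R$.
\end{lem}

\begin{proof}
Fix the first $j-1$ components of the argument. This fixes the part of the
result before the first occurrence of the $j$th component. So the possible
$j$th components are prefixes of a quotient of a scattered language. Apply
Corollary~\ref{phases}(a).
\end{proof}

\begin{lem}\label{comp}
If $\cC,R_1,\ldots,R_k$ are $\alpha$-bounded and $\cC$ has $n$ variables, then
$(R_1,\ldots,R_k)\cC$ is $\alpha(2n+1)$-bounded.
\end{lem}

\begin{proof}
Let $L=\tup{(R_1,\ldots,R_k)\cC}$, and let $u^{-1}L$ be scattered. Cut each
word $\tup{(\ph_1,\ldots,\ph_k)c}$ that begins with $u$ at both ends of the
first occurrence of each variable, and delete $u$. This gives $2n+1$ pieces.
By taking a finite union, we may fix the order of these first occurrences and
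the cuts inside $u$. We verify the hypothesis of Corollary~\ref{phases}(a). Fix
all pieces before one that is not entirely deleted. Let $z$ be $u$ followed by
these pieces, and choose $\ph_1,\ldots,\ph_k,c$ that realize them.

Suppose that the next piece lies outside the first occurrences of variables.
It depends only on the context and on values that are already fixed. So it is
a prefix of a word of $z^{-1}\tup{(\ph_1,\ldots,\ph_k)\cC}$. This quotient is
contained in $z^{-1}L$, and so has rank at most $\alpha$.

Otherwise the piece is the first occurrence of some $x_{ij}$, less a deleted
prefix $w$. It is then a prefix of a word of $y^{-1}\tup{R_i}$, where
$y=\ph_{i1}\#\cdots\ph_{i,j-1}\#w$. If $\ph_i$ is replaced by any tuple of
$R_i$ that begins with $y$, the result still begins with $z$. By
Lemma~\ref{hered}, $y^{-1}\tup{R_i}$ is scattered, and so has rank at most
$\alpha$.
\end{proof}

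In particular, a product of two tame sets of unary contexts is tame. If $E$ is
$\alpha$-bounded, then every power $E^m$ is $\alpha\omega$-bounded.

Finally, consider nonerasing endomorphisms $e$ that share one idempotent
profile. The following notions depend only on this profile. A letter $x$ is
\textbf{recurrent} if it occurs in $e(x)$, and \textbf{fixed} if $e(x)=x$. It
is \textbf{growing} if $e(x)$ contains a recurrent letter that is not fixed.
The relation ``$y$ occurs in $e(x)$'' is transitive and equal to its square.
So every letter of $e(x)$ occurs in $e(y)$ for some recurrent letter $y$ of
$e(x)$. In particular, \emph{if $x$ is not growing, then $e(x)$ consists of
fixed letters}.

\section{Iterated Substitutions}\label{sec-it}

In this section and the next, $X$ is a finite alphabet and $E$ is a countable
set of \textbf{steps}. A step $e$ consists of a nonerasing endomorphism of
$X^*$, also denoted $e$, and a word $r_e\in X^+$ in which every letter occurs.
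All these endomorphisms have the same idempotent profile. For
\textbf{histories} $h,k\in E^*$ we put
\[
 (hk)(x)=h(k(x)),\qquad r_{hk}=r_h\,h(r_k).
\]
A \textbf{state} is a nonerasing morphism $\ph:X^*\to A^*$. The history $h$
leads from $\ph$ to the state $\ph h=\ph\circ h$, with \textbf{output}
$\ph(r_h)$. Let
\[
 K(\ph)=\{\ph(r_h):h\in E^+\},\qquad K_m(\ph)=\{\ph(r_h):1\le|h|\le m\}.
\]

Embed the free group on $A$ in $SL_2(\mathbb Z)$. By recording the matrix and
the length of each $\ph(x)$, we regard a state as a point of the affine space
$\mathbb A=(\mathbb C^{2\times2}\times\mathbb C)^X$, with the Zariski
topology. Histories act on $\mathbb A$ by polynomial maps. An equation in the
free group between values of letters and constant words is a polynomial
condition on states.

\begin{thm}\label{core}
Let $S$ be a subsemigroup of $E^+$. Let $Y\subseteq\mathbb A$ be an irreducible
closed set such that $Ya$ is a dense subset of $Y$ for each $a\in S$. Let
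$\ph\in Y$ be a state such that $\ph S$ is dense in $Y$. If $K(\ph)$ is
scattered, then the outputs $\ph(r_a)$, $a\in S$, are pairwise comparable.
\end{thm}

The proof occupies the rest of the section, and we assume the hypotheses
throughout. Call a state $\sigma$ \textbf{settled} if its outputs
$\sigma(r_a)$, $a\in S$, are pairwise comparable. Then all states in $\sigma S$
are settled. We first find a suitable settled state in $\ph S$. It will force
the infinite words involved to be aligned in only finitely many ways. If $\ph$
were not settled, finitely many mismatches would then keep some state, and all
its successors, from ever becoming settled.

\subsection{Generic states}

We work in a nonprincipal ultrapower over $\mathbb N$, and use the transfer
principle. The original objects are called \textbf{standard}. Words over $X$
and elements of $S$ are standard unless they involve a starred symbol.
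``Finite'' and ``bounded'' have their standard meaning. We write $m\ll n$ when
$m/n$ is infinitesimal. Positive numbers have the same \textbf{magnitude} if
neither is $\ll$ the other.

A state $\psi=\ph a^*$, where $a^*$ lies in the ultrapower of $S$, is
\textbf{generic} if every standard polynomial with integer coefficients that
vanishes at $\psi$ vanishes on $Y$. Generic states exist, since $Y$ is
irreducible and $\ph S$ is dense. If $\psi$ is generic, then so is $\psi a$ for
$a\in S$. An equation that holds at one generic state holds at all states in
$Y$, and we say that it holds \textbf{on $Y$}.

Let $\ell(\sigma)=(|\sigma(x)|)_{x\in X}$, and let $\Lambda$ be the linear span
of the length coordinates of the points of $Y$. The \textbf{offset} of words
$U,V\in X^*$ is the linear form on $\Lambda$ that takes $\ell(\sigma)$ to
$|\sigma(U)|-|\sigma(V)|$. Distinct offsets take distinct values at a generic
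state.

The image under $\sigma$ of an occurrence of a letter is a \textbf{tile}. If
two words have prefixes $Ux$ and $Vy$, then the \textbf{contact} of the last
letters of these prefixes, or of their tiles, is $(x,y,\delta)$, where $\delta$
is the offset of $U,V$. This contact \textbf{clashes} at $\sigma$ if
$\sigma(x)$ and $\sigma(y)$, shifted against each other by
$\delta(\ell(\sigma))$, differ at a common position. In that case the images of
the two words under $\sigma$ differ.

For a recurrent letter $z$, let $\Ret_z(a)$ be the set of words $u$ beginning
with $z$ such that $uz$ is a factor of $a(z)$. Clearly
$\Ret_z(a)\subseteq\Ret_z(ab)$. If $t$ is the part of $b(z)$ before its first
$z$, then
\begin{equation}\label{ret}
 u\in\Ret_z(a)\quad\Longrightarrow\quad t^{-1}b(u)t\in\Ret_z(ba).
\end{equation}
Let $I_z$ be the set of $a\in S$ such that two words of $\Ret_z(a)$ do not
commute on $Y$. Since $\psi b$ is generic whenever $\psi$ is, $I_z$ is empty or
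a two-sided ideal. \emph{We fix $g\in S$ lying in every nonempty $I_z$.}

Define infinite words over $X$ by
\[
 T_g=r_g\,g(r_g)\,g^2(r_g)\cdots,\qquad T_a=r_a\,a(T_g),\qquad
 \cW=\{T_a:a\in S\}.
\]
Then $T_{ab}=r_a\,a(T_b)$. A state is settled iff it maps all words of $\cW$ to
the same infinite word.

\begin{lem}\label{test}
There is a finite $S_0\subseteq S$, containing $g$, with the following
property. For each $\sigma\in\ph S$ there is $b\in S_0^+$ such that $\sigma b$
is settled.
\end{lem}

\begin{proof}
For $T\in\cW$, let $Q_T\in\mathbb Q[[\lambda_x:x\in X]]^X$ have as its
$x$-coordinate the sum of the Parikh monomials of all $U$ such that $Ux$ is a
prefix of $T$. Identify the letters of $A$ with distinct integers. The
generating series of $\sigma(T)$ in a variable $t$ is the scalar product of
$Q_T$, evaluated at $\lambda_x=t^{|\sigma(x)|}$, with the vector of generating
polynomials of the $\sigma(x)$. The ring of power series is Noetherian. So the
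module generated by all $Q_{T_a}-Q_{T_g}$ is generated by those with $a$ in a
finite set $S_0\ni g$. Thus a state is settled as soon as its outputs along
$S_0^+$ are pairwise comparable. If no $\sigma b$ had this property,
$K(\sigma)$ would not be scattered.
\end{proof}

\subsection{Periodic factors}

Let $\Omega$ be the set of primitive words that have arbitrarily high powers
among the factors of $\ph(T_g)$. Klouda and Starosta \cite{KS} proved that the
factors of a morphic word include arbitrarily high powers of only finitely
many primitive words. So $\Omega$ is finite. It is closed under conjugation.

Consider the finitely many equations $w\sigma(x)=\sigma(x)w'$, with
$w,w'\in\Omega$ and $x\in X$. Such an equation says that $\sigma(x)$ is a
prefix of $w^\omega$ and is followed there by $w'$. A state in $Y$ is
\textbf{typical} if it satisfies only those of these equations that hold on
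$Y$. The equations satisfied by $\sigma$ determine those satisfied by
$\sigma a$. Generic states are typical, and hence if $\sigma$ is typical, so is
$\sigma a$.

Call $v\in X^+$ a \textbf{run} if its image under a typical state is a factor
of $w^\omega$ for some $w\in\Omega$. This does not depend on the typical state,
and $\ph(v)$ is then also such a factor.

\begin{lem}\label{theta}
There is a typical settled state $\theta\in\ph S$ such that every primitive
word with arbitrarily high powers in $\theta(T_g)$ belongs to $\Omega$.
\end{lem}

\begin{proof}
A \emph{stretch} is a factor consisting of nongrowing letters. A growing
letter $z$ is \emph{minimal} if it occurs in $e(y)$ for every growing letter
$y$ of $e(z)$. The image of any growing letter $x$ contains a minimal letter:
take a growing recurrent letter of $e(x)$ whose own image has the fewest
distinct letters. Call a minimal letter $z$ \emph{hard} if $I_z\ne\emptyset$
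and the stretches in the words $g^k(z)$ have bounded length.

\emph{Step 1.} Let $z$ be hard, and let $u_1,u_2\in\Ret_z(g)$ not commute on
$Y$. For $b\in S_0^+$ put $U_b=b(u_1u_2)$ and $V_b=b(u_2u_1)$. Let $\psi_0$ be
generic, $\psi_1=\psi_0g$ and $\psi=\psi_1g$. The words $\psi(U_b)$ and
$\psi(V_b)$ are different and have the same length. We claim that the tiles
covering their first difference form only finitely many contacts as $b$
varies.

Let $y$ be a growing letter of $e(z)$, and let $y'$ be the first growing letter
of $e(y)$. By idempotence, $y'$ is the first growing letter of $e(y')$. In
fact $e(y')$ begins with $y'$, since otherwise the words $g^k(z)$ would have
unbounded stretches. The same holds at the right end. These are properties of
the profile. As $S_0$ is finite, the nongrowing prefixes and suffixes of the
words $b(y)$, $b\in S_0^+$, are therefore bounded, and so are all stretches in
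$U_b$ and $V_b$. Since $z$ is minimal, there is $C$ such that any $C$
consecutive letters of $U_b$ or $V_b$ include $z$.

For each letter $y$ of $e(z)$, all letters of $g(y)$ occur in $g(z)$. So
$|\psi(y)|=O(|\psi(z)|)$, and likewise for $\psi_1$. In particular,
$|\psi(z)|=O(|\psi_1(z)|)$. The least period of $\psi(z)$ exceeds
$|\psi_1(z)|$. Otherwise all occurrences of $\psi_1(z)$ in $\psi(z)$ would be
congruent modulo that period, and $\psi_1(u_1),\psi_1(u_2)$ would commute.
Hence $\psi(z)$ has finitely many occurrences in any given product of tiles of
letters of $e(z)$.

Now go back from the first difference to the start of the last complete
$z$-tile of $U_b$ before it, or to the start of the word if there is none. We
pass boundedly many letters in both words. The point reached has finitely many
possible positions among the tiles of $V_b$ that we passed. So the offset at
the first difference takes finitely many values at $\psi$, which proves the
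claim.

\emph{Step 2.} By transfer, there is a typical standard $\sigma\in\ph S$ at
which all these contacts clash, for all hard $z$. Then $u_1$ and $u_2$ do not
commute at any $\sigma b$, $b\in S_0^+$. Take $\sigma b$ settled, by
Lemma~\ref{test}, and put $\theta=\sigma bg$.

Let the primitive word $w$ have arbitrarily high powers in $\theta(T_g)$. For
each $k$, a sufficiently long factor of $T_g$ contains a stretch of length $k$
or a word $g^k(z)$ with $z$ minimal. So one of the following holds.

(i) Arbitrarily long stretches of $T_g$ are mapped by $\theta$ to factors of
$w^\omega$. The states $\theta$ and $\ph g$ agree on nongrowing letters, and
$\ph g(T_g)$ is a suffix of $\ph(T_g)$. Hence $w\in\Omega$.

(ii) For some minimal $z$, all $\theta(g^k(z))$ are factors of $w^\omega$, and
the stretches in the words $g^k(z)$ are bounded. Then the number of
occurrences of $z$ in $g^k(z)$ tends to infinity, so $\Ret_z(g)\ne\emptyset$.
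Once $|\theta g^k(z)|\ge|w|$, all words of $\Ret_z(g)$ commute at $\theta g^k$.
Thus $z$ is not hard, and $I_z=\emptyset$. For $a\in S$, the words of
$\Ret_z(gg)$ and $\Ret_z(ga)$ commute on $Y$ with those of $\Ret_z(g)$, and so
with each other. By (\ref{ret}), the words of $\Ret_z(g)$ and $\Ret_z(a)$
commute on $Y$. So $\ph$ maps all words of all the sets $\Ret_z(a)$ to powers
of one primitive word $w_0$. The words $\ph(g^k(z))$ and $\theta(g^k(z))$ both
contain arbitrarily high powers of $w_0$. Hence $w_0\in\Omega$, and $w$ is a
conjugate of $w_0$.
\end{proof}

Fix such a $\theta$. Let $R=1+2\max_{w\in\Omega}|w|$, where
$\max\emptyset=0$. A \textbf{break} is an occurrence of a word of length $R$
that is not a factor of any $w^\omega$, $w\in\Omega$. By the periodicity
theorem, a word of length at least $R$ without breaks is a factor of some such
$w^\omega$. Moreover, of two words of length $R$ that differ only in their
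last letter, at least one is a break.

\subsection{Comparing factorizations}

Call $a^*$ \textbf{admissible} if it has the form $b^*g$, the state
$\psi=\ph a^*$ is generic, and distinct offsets take distinct values at
$\chi=\theta a^*$.

\begin{lem}
Admissible elements exist. If $a^*$ is admissible, then so is $a^*ag$ for each
$a\in S$.
\end{lem}

\begin{proof}
Each $a\in S$ acts bijectively on $\Lambda$, which gives the second statement.
For the first, it suffices to find $a\in Sg$ such that $\ph a$ avoids a given
proper closed subset of $Y$ and $\ell(\theta a)$ avoids a given finite union
$H$ of hyperplanes of $\Lambda$.

The closure in $GL(\Lambda)$ of a semigroup is a group. So for every
$\sigma\in\ph S$, the set $\ell(\sigma Sg)$ has the same closure as
$\ell(\ph S)$. This closure is irreducible and spans $\Lambda$, so it is not
contained in $H$. By Noetherianity, there is a finite $F\subseteq Sg$ such that
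for each $\sigma\in\ph S$ some $f\in F$ has $\ell(\sigma f)\notin H$. Choose
$b\in S$ such that all $\ph bf$, $f\in F$, avoid the given closed set. Now
choose $f$ for $\sigma=\theta b$.
\end{proof}

Let $a^*$ be admissible. For $T\in\cW$, we write $\chi(T)$ for the union of the
words $\chi(U)$, where $U$ is a standard prefix of $T$, and similarly for
$\psi(T)$. Since $a^*$ ends in $g$, some recurrent letter has a tile of the
largest magnitude. This letter occurs infinitely often in $T$. So all words
$\chi(T)$ occupy the same set of positions, as do all words $\psi(T)$. As
$\theta$ is settled, the words $\chi(T)$ are factorizations into tiles of a
single word $\Xi$. We call the boundaries of tiles \textbf{cuts}.

\begin{lem}\label{float}
Let $w\notin\Omega$ be a primitive word, possibly nonstandard. There are a
finite set $F$ and a standard $C$ with the following property. In any factor
of $\Xi$ that is a factor of $w^\omega$ and cannot be extended as such to the
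left, the distance from the left end to any cut lies in $F+[0,C|w|]$.
\end{lem}

\begin{proof}
We may take $w$ unbordered. Mark the first position of each copy of $w$ in
$w^\omega$. If a word occurs twice in $w^\omega$, each time covering a mark,
then the two occurrences are congruent modulo $|w|$. Indeed, otherwise the
segment between the two marks, read in that word, would yield a border of $w$.

We claim that a sequence of consecutive tiles, inside a factor of $w^\omega$,
contains boundedly many tiles that cover a mark. If not, then by cutting
between marked tiles of one letter we find factors $u_1,u_2,\ldots$ of words of
$\cW$, of unbounded length, such that all $\chi(u_j)$ are powers of one
conjugate of $w$. By Hilbert's basis theorem, finitely many of the equations
$u_iu_j=u_ju_i$ imply all of them. Suppose that a standard state $\theta a$
satisfies these equations. It maps each word of $\cW$ to a suffix of
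$\theta(T_g)$. So the primitive root of $\theta a(u_1)$ has arbitrarily high
powers in $\theta(T_g)$, and belongs to $\Omega$. By transfer the same holds
for $\chi(u_1)$, a contradiction.

A block of consecutive unmarked tiles is shorter than $w$. It remains to
consider the tile containing the left end of the given factor. Its part inside
the factor is either shorter than $w$, or is the longest suffix of that tile
that is a factor of $w^\omega$. The lemma follows.
\end{proof}

\begin{lem}\label{chi}
As $T,T'$ range over $\cW$, the tiles of $\chi(T)$ and $\chi(T')$ that both
cover the first position of a break form only finitely many contacts.
\end{lem}

\begin{proof}
Suppose not. By symmetry, there are letters $x,y$ and infinitely many such
pairs, indexed by $i$, in which an $x$-tile starts inside a $y$-tile, at
pairwise distinct positions $q_i$ of $\chi(y)$. Let $p_i$ be the first
position, not before $q_i$, at which a break starts. It lies in both tiles. It
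is either the start of the first break inside $\chi(x)$, or within $R$ of the
end of $\chi(x)$. So we may assume that $p_i-q_i$ is constant.

The differences $q_i-q_j$ are integer combinations of $|X|$ numbers, so they
have finitely many magnitudes. By Ramsey's theorem, we may assume that the
$q_i$ are monotone and that all differences have the magnitude of one number
$\mu$. We describe the increasing case. In the decreasing case, exchange left
and right in (a) and (b) below. In each of (a) and (b) we select a tile in the
factorization containing the $x$-tile. By passing to a subsequence, its letter
$z$ may be taken independent of $i$.

(a) \emph{The standard parts of $(q_i-q_1)/\mu$ converge.} Then $\mu$ is
infinite. Select the nearest tile to the left of $q_i$ whose length is not
$\ll\mu$. It ends at a cut $q_i'$ with $q_i-q_i'\ll\mu$. A sufficiently short
suffix $s$ of $\chi(z)$, of magnitude $\mu$, occurs in $\chi(y)$ ending at each
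$q_i'$, $i\ge2$.

(b) \emph{The standard parts tend to infinity.} Then $|\chi(y)|-q_1\gg\mu$.
Select the nearest tile to the right of $q_i$ whose length is $\gg\mu$. It
starts at a cut $q_i'\ge q_i$, at a distance from $q_i$ that is at most a
standard multiple of $\mu$. We may assume that the $q_i'$ are distinct. A
prefix $s$ of $\chi(z)$, of length $\gg\mu$, occurs in $\chi(y)$ starting at
each $q_i'$.

In both cases $|s|$ is infinite. After finitely many indices are discarded,
any two of these occurrences of $s$ are less than $|s|/2$ apart. So they lie in
one maximal interval $J$ of $\chi(y)$ that is a factor of $w^\omega$, where $w$
is primitive and $|w|$ is the least period of $s$. The $q_i'$ are congruent
modulo $|w|$, and $q_i\in J$ for all large $i$.

If $w\in\Omega$, then for all large $i$ the position $p_i$ is within $R$ of the
right end of $J$. This is impossible, as the $p_i$ are distinct.

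If $w\notin\Omega$, extend $J$ to the left in $\Xi$ as far as the period
continues. The distance from the resulting left end to the cut $q_i'$ lies in
the set $F+[0,C|w|]$ of Lemma~\ref{float}. The position of this left end
relative to the $y$-tile is fixed, unless $J$ reaches the start of that tile.
In the latter case Lemma~\ref{float} applies to that start as well. Hence all
$q_i'$ lie in finitely many intervals of length at most $2C|w|$. But they are
distinct and congruent modulo $|w|$, a contradiction.
\end{proof}

The next lemma passes from $\chi$ to $\psi$. It does not assume that the two
words agree.

\begin{lem}\label{psi}
As $T,T'$ range over $\cW$, the tiles of $\psi(T)$ and $\psi(T')$ that both
cover a position belonging to a break of $\psi(T)$ form only finitely many
contacts.
\end{lem}

\begin{proof}
The state $\chi$ is typical. So if $R$ consecutive letters do not form a run,
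their image under $\chi$ contains a break. Apply Lemma~\ref{chi} to the words
$r_a\,a(T)$ and $r_a\,a(T')$, which lie in $\cW$. We obtain a finite set $D$ of
offsets such that, for all $a\in S$ and $T,T'\in\cW$:
\begin{quote}
if a prefix $U$ of $a(T)$ is followed by $R$ letters that do not form a run,
then $a(T')$ has a prefix $V$ such that the offset of $U,V$ is in $D$.
\end{quote}
This statement involves only standard objects. By transfer, it also holds for
$a=a^*$.

Let $p$ belong to a break of $\psi(T)=\ph(a^*(T))$. Let $U$ be the prefix of
$a^*(T)$ before the letter whose image under $\ph$ covers the start of this
break. The next $R$ letters do not form a run, so there is a prefix $V$ as
above. All bounds below are independent of $T,T'$ and $p$.

The states $\ph$ and $\theta$ are standard. So under either of them the images
of $U$ and $V$ differ in length by a bounded amount. Under $\ph$, both images
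end at a bounded distance from $p$. Under the typical state $\theta$, the $R$
letters after $U$ contain a break of $\chi(T)$. Its first position $p'$ is at
a bounded distance from the ends of both images.

It follows that the letter of $a^*(T)$ covering $p$ under $\ph$ and the letter
covering $p'$ under $\theta$ are a bounded number of letters apart. The same
holds in $a^*(T')$. Since $a^*$ is nonerasing, it also holds for the
corresponding letters of $T$ and of $T'$. The contact at $p'$ is one of
finitely many, by Lemma~\ref{chi}. Hence so is the contact at $p$.
\end{proof}

\begin{lem}\label{alive}
If $\psi(T)=\psi(T')$, where $T,T'\in\cW$, then $\ph(T)=\ph(T')$.
\end{lem}

\begin{proof}
Suppose first that infinitely many tiles of $\psi(T)$ meet a break. By
Lemma~\ref{psi}, there are arbitrarily long prefixes $U_ix$ of $T$ and $V_iy$
of $T'$ whose last tiles overlap and have the same contact. The group element
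$\psi(U_i)^{-1}\psi(V_i)$ is a prefix of $\psi(x)$, or the inverse of a prefix
of $\psi(y)$, and it is determined by the contact. So it does not depend on
$i$. These equations hold on $Y$. Thus $\ph(U_i)^{-1}\ph(V_i)$ does not depend
on $i$ either, and $\ph(T)=\ph(T')$.

Otherwise there are prefixes $U,V$ of $T,T'$, and conjugate words
$w_1,w_2\in\Omega$, such that the common word continues periodically with $w_1$
after $\psi(U)$ and with $w_2$ after $\psi(V)$. This periodicity is expressed by
equations of the form $w\psi(x)=\psi(x)w'$, one for each later letter.
Moreover,
\[
 \psi(U)\,w_1\,\psi(U)^{-1}=\psi(V)\,w_2\,\psi(V)^{-1}.
\]
All these equations hold at $\ph$. Hence
$\ph(T)=\ph(U)w_1^\omega=\ph(V)w_2^\omega=\ph(T')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
Suppose that $\ph$ is not settled, so that $\ph(T_b)\ne\ph(T_{b'})$ for some
$b,b'\in S$. Fix an admissible $a^*$ and put $\psi=\ph a^*$. For each $a\in S$,
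Lemma~\ref{alive}, applied to $a^*ag$, shows that
$\psi(T_{agb})\ne\psi(T_{agb'})$.

The first difference of these two words either is among the first $R$
positions, or ends a break in one of them. By Lemma~\ref{psi}, the tiles
covering it form only finitely many contacts as $a$ varies. All these contacts
clash at $\psi$. By transfer, they all clash at some standard
$\sigma\in\ph S$. Then $\sigma(T_{agb})\ne\sigma(T_{agb'})$ for every $a\in S$.
So no state $\sigma a$ is settled, contrary to Lemma~\ref{test}.
\end{proof}

\section{The Rank of an Iteration}\label{sec-rank}

We now show that a large rank would produce a counterexample to
Theorem~\ref{core}. Fix a state $\ph$ with $K(\ph)$ scattered, and let $\cH$ be
a set of histories. For $h\in\cH$, define $\hgt_\cH(h)\ge\zeta$ to hold if, for
every $\zeta'<\zeta$, the history $h$ has two extensions in $\cH$ that have
incomparable outputs from $\ph$ and satisfy $\hgt_\cH\ge\zeta'$. Since $K(\ph)$
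is scattered, this defines an ordinal $\hgt_\cH(h)$. Let
$\|\cH\|=\sup_{h\in\cH}(\hgt_\cH(h)+1)$.

\begin{lem}\label{split}
\textup{(a)} The condition $\|\cH\|<\omega^n$, where $n\ge1$, is preserved by
finite unions.

\textup{(b)} Let $\lambda:\cH\to\omega^d$ be nonincreasing under extension, and
let every fiber $\cG$ of $\lambda$ satisfy $\|\cG\|<\omega^n$. Then
$\|\cH\|\le\omega^{n+d}$.
\end{lem}

\begin{proof}
Put $\rho_\cG(h)=\|\cG\cap hE^*\|$, which is nonincreasing in $h$. If $h\in\cG$
has two extensions with incomparable outputs, then $\rho_\cG$ is smaller at one
of them than at $h$. Indeed, otherwise both would have extensions in $\cG$ of
height at least $\hgt_\cG(h)$. By induction, in (a) the height of $h$ is at most
the natural sum of the $\rho_\cG(h)$ over the parts $\cG$. In (b) it is at most
$\omega^n\lambda(h)+\rho_\cG(h)$, where $\cG$ is the fiber of $h$.
\end{proof}

\begin{prop}\label{height}
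There is an integer $N$, depending only on $|X|$, such that
$\|E^*\|<\omega^N$ whenever $K(\ph)$ is scattered.
\end{prop}

\begin{proof}
We prove the following statement, by induction on $m$ and, for fixed $m$, by
downward induction on $c$.
\begin{quote}
There is $N(m,c)$, independent of $E$ and $\ph$, with this property. Let
$W\subseteq\mathbb A$ be irreducible and closed, of dimension $m$, with
$\ph\in W$. Let $\cH\ni\epsilon$ be such that $Wk\subseteq W$ and
$\dim Wk\ge c$ whenever $h,hk\in\cH$ and $k\ne\epsilon$. Then
$\|\cH\|<\omega^{N(m,c)}$.
\end{quote}
Here the dimension of a set is that of its closure. The proposition is the
case $W=\mathbb A$, $c=0$. If $c>m$, then $\cH=\{\epsilon\}$. Otherwise, let
$n\ge1$ bound the integers for the earlier cases. Any member of a set of
histories can be taken as a new root. So $\|\cG\|\le\omega^n$ for each $\cG$ in
which the states, and the segments between members, fall under an earlier
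case.

This applies to the nonempty $h\in\cH$ with $\dim Wh>c$, because
$\dim Wk\ge\dim Whk$ when $Wh\subseteq W$. It remains to bound $\|\cH'\|$,
where $\cH'$ consists of the nonempty $h\in\cH$ with $\dim Wh=c$.

Let $M=\{k\in E^*:Wk\subseteq W\}$. Choose a smooth point $y\in W$ at which the
differential of each $k\in M$ on $W$ has rank $\dim Wk$. This excludes only
countably many proper closed subsets. Choose a basis $\tau$ of the tangent
space of $W$ at $y$, and put
\[
 \Phi(h)=(\ph h,\ yh,\ dh_y(\tau)).
\]
Histories act polynomially on the affine space of such triples, and
$\Phi(hk)=\Phi(h)k$. Let $Z(h)$ be the closure of $\Phi(h)M$. It decreases under
extension within $\cH'$. Assign to a closed set the natural sum of the ordinals
$\omega^{\dim}$ of its components. This assignment is strictly monotone, and
its values are less than $\omega^d$ for some $d$ depending only on $|X|$. By
Lemma~\ref{split}(b), it suffices to prove $\|\cG\|<\omega^{n+1}$ for each set
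\[
 \cG=\{h\in\cH':h\text{ extends }h_0,\ Z(h)=Z\},\qquad Z=Z(h_0).
\]

Each element of $M$ maps each component of $Z$ into some component. Label the
members of $\cG$ by components, as follows. Give $h_0$ a component containing
$\Phi(h_0)$. If $h$ is the longest proper prefix of $hk$ in $\cG$, give $hk$ a
component containing the image under $k$ of the label of $h$. By
Lemma~\ref{split}(a), it suffices to treat the set $\cG_0$ of members with one
label $Z_0$. For $h,hk\in\cG_0$ we have $\Phi(h)\in Z_0$ and
$Z_0k\subseteq Z_0$.

The closure of the first projection of $Z_0$ is an irreducible subset of $W$.
It contains the states of $\cG_0$, and is preserved by the segments of $\cG_0$.
If it is a proper subset, an earlier case applies. So assume that it is $W$.
Let $\cG_1$ consist of the members of $\cG_0$ of positive height. We claim that
$\dim Wf>c$ whenever $h,hf\in\cG_1$ and $f\ne\epsilon$. Then an earlier case
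applies to $\cG_1$. Since $\|\cG_0\setminus\cG_1\|\le1$, this will finish the
proof.

Suppose that $\dim Wf=c$, and let $Y$ be the closure of $Wf$. Since
$Whf\subseteq Wf$ and $\dim Whf=c$, the set $Y$ is also the closure of $Whf$.
Let $\ph_1=\ph hf\in Y$, and let $S$ be the semigroup of all $a\in E^+$ that map
$Y$ onto a dense subset of $Y$.

Let $O$ be the open set of triples whose third entry has rank at least $c$
after $f$ is applied. It contains $\Phi(h)$, so it meets $Z_0$. Take any
$hfk_0\in\cG_0$. The set $\Phi(hfk_0)M$ is dense in $Z$, so its points in
$Z_0\cap O$ are dense in $Z_0$. For each such point $\Phi(hfk_0k)$, the set
$Yk_0kf$ is contained in $Y$ and has dimension at least $c$. Thus $k_0kf\in S$.

With $k_0=\epsilon$, the corresponding states $\ph_1k$ are dense in $W$. Hence
$\ph_1S$ is dense in $Y$. Since $hf\in\cG_1$, there are also two choices of
$k_0$ with incomparable outputs. So two elements of $S$ have incomparable
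outputs from $\ph_1$. This contradicts Theorem~\ref{core}.
\end{proof}

\begin{lem}\label{step}
Let $m\ge\max(1,|v|)$ and $r(v^{-1}K_{m+1}(\ph))\le\beta$. Suppose that
$r(K(\ph h))\le\gamma$ for each $h\in E^m$ whose output begins with $v$. Then
$r(v^{-1}K(\ph))\le\gamma+\beta$.
\end{lem}

\begin{proof}
Consider a history $hek$ with $|h|=m$ and $e\in E$. Cut its output after
$w=\ph(r_{he})$. The remainder lies in the quotient of $K(\ph h)$ by
$\ph h(r_e)$. This last word and all the words $\ph h(x)$ are factors of $w$,
since $r_e$ contains every letter. So for a given $w$ only finitely many
quotients occur. Apply Lemma~\ref{basic}.
\end{proof}

\begin{thm}\label{rank}
Let $K(\ph)$ be scattered, and let $r(K_m(\ph h))\le\beta$ for all $m$ and all
$h\in E^*$. Then $r(K(\ph))\le(\beta+2)\omega^N$, with $N$ as in
Proposition~\ref{height}.
\end{thm}

\begin{proof}
Let $\sigma=\ph h$. Suppose that the outputs $\sigma(r_k)$ with
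$r(K(\sigma k))>\gamma$ are pairwise comparable. Their prefixes form a set $P$
of rank at most $1$. By Lemma~\ref{step}, $r(v^{-1}K(\sigma))\le\gamma+\beta$
for $v\notin P$. So $r(K(\sigma))\le\gamma+\beta+1$, by
Corollary~\ref{phases}(b). It follows by induction on $\zeta$ that
$r(K(\ph h))>(\beta+2)\zeta$ implies $\hgt_{E^*}(h)\ge\zeta$. Apply
Proposition~\ref{height}.
\end{proof}

\section{Completing the Proof}\label{sec-proof}

We regard a unary context of dimension $n$ in the variables $x_1,\ldots,x_n$
as an endomorphism that fixes the terminals.

\begin{prop}\label{plus}
If $E$ is a tame set of such contexts, all with the same idempotent profile,
then $E^+$ is tame.
\end{prop}

\begin{proof}
Let $E$ be $\alpha$-bounded, with $1\le\alpha<\omega^\omega$, and put
$\beta=\alpha\omega$. If no variable is growing, then $ee'=e'$, so $E^+=E$.
Otherwise let $x$ be the first growing variable. The components before $e(x)$
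consist of fixed letters. By the order of first occurrences,
$e(x)=l_e\,x\,r_e$, where $l_e$ contains no growing letter.

Let $L=\tup{\ph E^+}$, and let $u^{-1}L$ be scattered. Let $P$ be the set of
all $v$ such that $uv\in\Pref\tup{\ph E^m}$ for infinitely many $m$. For
$v\notin P$ we have $r((uv)^{-1}L)\le\beta$, by Lemma~\ref{comp}. So by
Corollary~\ref{phases}(b), it suffices to bound $r(P)$ below $\omega^\omega$,
independently of $\ph$ and $u$. Assume that $P\ne\emptyset$. Whether $l_e$ is
empty depends only on the profile.

\emph{Case 1: the words $l_e$ are nonempty.} Put $t(e,e')=\ph(e(l_{e'}))$. Since
$e(l_{e'})$ consists of fixed letters, the word $\tup{\ph e_1\cdots e_m}$ begins
with a prefix of $\tup{\ph e_m}$ followed by
\begin{equation}\label{left}
 t(e_{m-1},e_m)\,t(e_{m-2},e_{m-1})\cdots t(e_1,e_2).
\end{equation}
As $P\ne\emptyset$, there is a history $h$ such that $\tup{\ph kh}$ begins with
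$u$ for every history $k$. Fix $e_0\in E$, and let $s(k)$ be the product
(\ref{left}) for the history $e_0ke_0$. The histories
$e_0k_je_0\cdots k_2e_0k_1e_0h$ show that all products $s(k_1)\cdots s(k_j)$
are prefixes of words in one quotient of $u^{-1}L$. So all $s(k)$ are powers of
one word $w$, and every word (\ref{left}) is a factor of $w^\omega$. Thus each
word of $P$ is a word of $\Pref(u^{-1}\tup{\ph E})\cup\{\epsilon\}$ followed by
a factor of $w^\omega$. Hence $r(P)\le1+\alpha$.

\emph{Case 2: the words $l_e$ are empty.} The variables before $x$ first occur
in the components before $e(x)$, so they are fixed. Let $X$ be the set of
letters of $r_e$. It does not depend on $e$, and by idempotence it is closed
under $E$. The restrictions of the contexts to $X$, with the words $r_e$, are
steps in the sense of Section~\ref{sec-it}, and $h(x)=xr_h$. So $\tup{\ph h}$
begins with $z\,\ph(r_h)$, for a word $z$ independent of $h$, and
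$uP\subseteq\Pref(zK(\ph))$.

Let $v$ be the shortest word such that $u$ is a prefix of $zv$, and let
$m=\max(1,|v|)$. By Lemma~\ref{comp}, $r(v^{-1}K_{m+1}(\ph))\le\beta$. Suppose
that the output of $h\in E^m$ begins with $v$. Then all words of
$\tup{\ph hE^+}$ begin with $u$, so this language is scattered. Hence
$K(\ph h)$ is scattered, and $r(K_j(\ph hk))\le\beta$ for all $j$ and $k$.
Theorem~\ref{rank} and Lemma~\ref{step} give
\[
 r(P)\le r(v^{-1}K(\ph))\le(\beta+2)\omega^N+\beta<\omega^\omega.\qedhere
\]
\end{proof}

\begin{prop}\label{all}
In a grammar as in Lemma~\ref{normal}, every set $R_B$ is tame.
\end{prop}

\begin{proof}
Let $\cK$ be a strong component of the nonterminals. By induction, we may
assume the claim for all nonterminals below $\cK$.

\emph{Chains.} Consider a production whose head, and exactly one of whose
children, are in $\cK$. Substituting derived tuples for the other children
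gives a set of unary contexts with a single profile. This set is tame, by
Lemma~\ref{comp}. A \emph{chain} is a nonempty composable sequence of such
productions. Its two end nonterminals and its profile define its value in a
finite semigroup, in which a zero stands for sequences that are not composable.

By Simon's theorem \cite{Simon}, there is a bound $H$ such that every chain has
a factorization tree of height at most $H$. In this tree, each inner node
either has two children, or has children that all have the same idempotent
value. Let $\cC_j(s)$ be the set of contexts of the chains of value $s$ that
have such a tree of height at most $j$. Then $\cC_{j+1}(s)$ is the union of
$\cC_j(s)$, of the sets $\cC_j(s')\cC_j(s'')$ with $s=s's''$, and of
$\cC_j(s)^+$ if $s$ is idempotent. By Lemma~\ref{comp} and
Proposition~\ref{plus}, all these sets are tame.

Choose $\alpha<\omega^\omega$ such that the sets $\cC_H(s)$, and the sets of
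tuples of the nonterminals below $\cK$, are $\alpha$-bounded. Let $B\in\cK$. The
nodes labeled in $\cK$ form an initial subtree of any derivation tree from $B$.
Let $R_B^k$ be the set of tuples having a derivation in which this subtree has
at most $k$ leaves. Cut the subtree at its first node that does not have
exactly one child. Induction on $k$ and Lemma~\ref{comp} show that $R_B^k$ is
bounded by a finite multiple of $\alpha$. So it is $\alpha\omega$-bounded.

\emph{Branching.} Let $\cC$ be the monoid of unary contexts given by
derivations from $B$ with one unexpanded leaf labeled $B$. For $c\in\cC$, let
$p(c)$ be the part of $\tup c$ before the first variable. Put
$P=\Pref\{p(c):c\in\cC\}$.

Suppose that a derived word begins with $v\notin P$. For each node labeled in
$\cK$, the first occurrence of its first component must start inside $v$.
Otherwise we could replace the subtree at that node by one that contains $B$,
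and obtain $v\in P$. These occurrences are nonempty, and they are disjoint for
distinct leaves of the initial subtree. Hence
$v^{-1}\tup{R_B}=v^{-1}\tup{R_B^{|v|}}$. This quotient, if scattered, has rank
at most $\alpha\omega$.

It remains to consider a scattered quotient $u^{-1}\tup{R_B}$ with $u\in P$. By
Lemma~\ref{hered}, $\tup{R_B}$ itself is then scattered. We show that $P$ has
finite rank, and Corollary~\ref{phases}(b) will finish the proof.

Choose $d\in\cC$ so that the index $j$ of the component in which $x_1$ first
occurs is as large as possible. The components $d_1,\ldots,d_{j-1}$ are terminal
words. In any $c\in\cC$, the variable $x_j$ first occurs in a component of index
at most $j$, since otherwise $dc$ would contradict the choice of $d$. In
particular, $x_1,\ldots,x_j$ all first occur in the $j$th component of $d$. So
$dcd$ has the components $d_1,\ldots,d_{j-1}$, followed by a component in which
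$x_j$ occurs. Let $t(c)$ be the part of that component before the first $x_j$,
with each $x_i$, $i<j$, replaced by $d_i$.

By composing contexts of the form $dcd$, we see that every word
\[
 d_1\#\cdots d_{j-1}\#\,t(c_1)\cdots t(c_m)
\]
is in $\Pref\tup{R_B}$. So all $t(c)$ are powers of one word $w$. Each part of
$p(c)$ between the separators $\#$ is a factor of $t(c)$, by the order of first
occurrences. Thus every word of $P$ consists of at most $j$ factors of powers
of $w$, separated by $\#$. By Corollary~\ref{phases}(a), $r(P)\le j$.
\end{proof}

\begin{thm}\label{main}
The lexicographic ordering of every parallel multiple context-free language
has FC-rank less than $\omega^\omega$. In particular, if the ordering is
scattered, then its Hausdorff rank is less than $\omega^\omega$.
\end{thm}

\begin{proof}
Take $\#$ to be the least letter, so that $L$ and $L\#$ have isomorphic
orderings. By Lemma~\ref{normal} and Proposition~\ref{all}, $L\#$ is tame.
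Apply Lemma~\ref{fc}.
\end{proof}

\begin{cor}
An ordinal is the order type of a parallel multiple context-free language iff
it is less than $\ooo$. Hence the bound in Theorem~\ref{main} cannot be
lowered.
\end{cor}

\begin{proof}
An ordinal has rank less than $\omega^\omega$ iff it is less than $\ooo$. Each
such ordinal is already the order type of a deterministic context-free
language. Both facts are proved in \cite{BE}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec-concl}

Nondeterminism, tuples and unrestricted copying, even taken together, produce
no ordinals and no ranks beyond those of the algebraic linear orderings.

\'Esik and Iv\'an \cite{EI} conjectured bounds for nondeterministic
higher-order grammars. For indexed languages, the conjectured bound on the
rank is $\ooo$. Theorem~\ref{main} proves this, with the smaller bound
$\omega^\omega$, for the subclass of EDT0L languages. We have not proved it for
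all indexed languages. In an indexed grammar, two copies of an argument may be
evaluated differently, and Lemma~\ref{comp} does not cover this. We close with
two problems.

\medskip\noindent\textbf{Problem.} Does every scattered indexed language have
Hausdorff rank less than $\ooo$?

\medskip\noindent\textbf{Problem.} Is it decidable whether a parallel multiple
context-free grammar generates a scattered language? If so, can its rank be
computed?

\end{document}
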